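\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_\mu}

\begin{document}

\title[Heat trace asymptotics via a one-term parametrix]
{Heat trace asymptotics on equiregular sub-Riemannian manifolds
via a one-term parametrix}
\author{Claude}
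\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the heat trace of a sub-Laplacian on a compact
equiregular sub-Riemannian manifold has a complete short time expansion in
integer powers of the time, for any smooth volume.
The heat kernel is approximated to any prescribed order by a single integral
of the heat kernel of a free nilpotent group.
Apart from standard qualitative properties of these two kernels, the proof
uses only Taylor's formula, the inverse function theorem and integration by parts.
\\
\\
Mathematics Subject Classification (2020):~53C17, 35K08, 58J35, 35H10, 41A60.
\\
Keywords:~sub-Riemannian geometry, heat kernel, free nilpotent group,
parametrix, asymptotic expansion.
\end{abstract}

\maketitle

\section{Introduction and main result}

Montgomery \cite{mo} asked how much of a sub-Riemannian metric can be read
from the spectrum of a sub-Laplacian.
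In Riemannian geometry the first answers to such a question come from the
short time expansion of the heat trace, which Minakshisundaram and Pleijel
\cite{mp} obtained by an elementary parametrix construction.
Inahama and Taniguchi \cite{it} established the corresponding expansion on
equiregular sub-Riemannian manifolds by Malliavin calculus.
The purpose of this paper is to prove their theorem by an argument of the
elementary kind.

We first fix the setting.
Let $M$ be a compact connected smooth manifold of dimension $d$ without
boundary, $\cD\subset TM$ a smooth subbundle, and $g$ a smooth fiber metric
on $\cD$.
Put $\cD_0(x)=\{0\}$. For $k\ge1$, let $\cD_k(x)\subset T_xM$ be spanned by
the values at $x$ of the iterated brackets of at most $k$ sections of $\cD$.
The triple $(M,\cD,g)$ is an \emph{equiregular sub-Riemannian manifold} if
each $\dim\cD_k(x)$ is independent of $x$ and $\cD_k(x)=T_xM$ for large $k$.
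The least such $k$ is the step $N_0$, and
\[
\nu=\sum_{k=1}^{N_0}k\bigl(\dim\cD_k(x)-\dim\cD_{k-1}(x)\bigr)
\]
is the Hausdorff dimension.

Let $\mu$ be a smooth volume, that is, a measure with a smooth positive
density in every chart. Popp's measure is one example.
The sub-Laplacian is $\Delta=\dv\nabla^{\cD}$, where $\nabla^{\cD}f$ is the
section of $\cD$ with $g(\nabla^{\cD}f,S)=Sf$ for all sections $S$ of $\cD$.
It is non-positive and essentially self-adjoint in $L^2(\mu)$, and its heat
semigroup is of trace class.

The following is \cite[Theorem 1.1]{it}. We obtain it by integrating the
uniform on-diagonal expansion in Theorem \ref{tm.diag}.

\begin{theorem}\label{tm.main}
For every compact equiregular sub-Riemannian manifold $M$ and every smooth
volume $\mu$, there are real numbers $c_0>0,c_1,c_2,\ldots$ such that, for
each $j\ge0$,
\[
{\rm Trace}(e^{t\Delta/2})
=t^{-\nu/2}\bigl(c_0+c_1t+\cdots+c_jt^j+O(t^{j+1})\bigr)
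\qquad\mbox{as $t\searrow0$.}
\]
\end{theorem}

Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of
$-\Delta$. As in \cite{it}, the Mellin transform gives the following
consequence.

\begin{corollary}\label{cor.z}
The function $\zeta_\Delta(s)=\sum_{i\ge1}\lambda_i^{-s}$, $\Re s>\nu/2$,
extends meromorphically to ${\mathbb C}$.
\end{corollary}

The leading term in Theorem \ref{tm.main} goes back to M\'etivier \cite{me},
and the CR case to Beals, Greiner and Stanton \cite{bgs}.
We know three approaches to the general case.
The first is probabilistic. Ben Arous \cite{bena} and Takanobu \cite{tak}
expanded hypoelliptic heat kernels on the diagonal of $\R^d$ by Malliavin
calculus. The proof in \cite{it} makes Takanobu's expansion uniform and
transfers it to $M$ by stochastic parallel transport, localization and
Girsanov's theorem.
The second, due to Dave and Haller \cite{dh}, applies to Rockland operators.
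It rests on the pseudodifferential calculus of van Erp and Yuncken
\cite{ey} and on a parametrix theorem in that calculus.
The third, due to Colin de Verdi\`ere, Hillairet and Tr\'elat
\cite{cht1,cht2}, also gives an expansion near the diagonal.
It perturbs the nilpotent approximation, using uniform local and global
subelliptic estimates, finite propagation speed and a localization theorem.

Our proof goes as follows.
For a suitable constant $\kappa$ we write
$\Delta/2+\kappa=\frac12\sum_iP_i^2$, where the $P_i$ are first order
operators with zeroth order terms.
Let $\fg$ be the free nilpotent Lie algebra of step $N$ with one generator
for each $P_i$. An element $u\in\fg$ determines a first order operator
$P(u)$ on $M$. If $h_t$ is the heat kernel of the corresponding group and
$\chi$ is a cutoff near $0$, the parametrix is
\begin{equation}\label{eq.param}
\int_{\fg}\chi(u)\,h_t(u)\,e^{P(u)}\,du .
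\end{equation}
One integration by parts shows that its kernel differs from the true one by
$O(t^{(N-N_0-\nu+1)/2})$.
Since $N_0$ and $\nu$ do not depend on $N$, we reach any accuracy by
increasing $N$, and no correction terms are needed.
On the diagonal, the kernel of \eqref{eq.param} is an integral over a linear
subspace of $\fg$. A dilation shows that it is $t^{-\nu/2}$ times a smooth
even function of $\sqrt t$.

Several ingredients are borrowed.
Approximating a diffusion by flows indexed by a free nilpotent group is a
classical idea in stochastic analysis \cite{ya,ca}.
The choice of a large step and the rescaled triangular matrix in Proposition
\ref{pr.diag} come from \cite{tak,it}, which are the works closest to ours.
Lemma \ref{lm.lift} is a version, with zeroth order terms and of arbitrary
accuracy, of the lifting theorem of Rothschild and Stein \cite{rs} in the
form given by Goodman \cite{go}.
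Integrating out lifted variables is also familiar. See \cite{sc} for
estimates, and \cite{bb} for an exact heat kernel formula for homogeneous
vector fields.
Our contribution is to combine these ideas so that the error can be bounded
directly. All the lemmas we need are proved below.

Section 2 states the two facts on heat kernels that we quote.
Section 3 sets up the free nilpotent group, and Section 4 lifts the
sub-Laplacian to it.
Section 5 contains the error estimate and the proof of Theorem \ref{tm.main}.
Section 6, which the proof does not use, identifies the leading constant.

\section{Preliminaries on heat kernels}

We use the following two standard results. Both are basic consequences of
H\"ormander's theorem \cite{ho} and the maximum principle.

\medskip

{\bf (a)}~The heat kernel on $M$ (\cite{str}, \cite[Chapter 21]{abb}):
The operator $e^{t\Delta/2}$ has a kernel $p_t(x,y)$ with respect to $\mu$
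which is smooth on $(0,\infty)\times M\times M$, symmetric and non-negative.
It solves $\p_tp_t=\frac12\Delta p_t$ in each space variable and satisfies
$\int_Mp_t(x,y)\mu(dx)=1$.
As $t\searrow0$, the measure $p_t(\cdot,y)\mu$ converges weakly to the Dirac
mass at $y$. Finally,
\begin{equation}\label{eq.trace}
{\rm Trace}(e^{t\Delta/2})=\int_Mp_t(x,x)\,\mu(dx).
\end{equation}

\medskip

{\bf (b)}~The heat kernel on a stratified group
(\cite{fo}, \cite[Propositions 1.68 and 1.74]{fs}):
Identify the group with its Lie algebra $\fg=\bigoplus_k\fg_k$ by
exponential coordinates, so that Lebesgue measure $du$ is a Haar measure.
For $\ve\in\R$ let $\delta_\ve$ be multiplication by $\ve^k$ on $\fg_k$, and
put $Q=\sum_kk\dim\fg_k$.
Let $Y_i$ be the left-invariant vector fields given by a basis of $\fg_1$.
The heat kernel $h_t$ of $\frac12\sum_iY_i^2$ satisfies
\[
\p_th_t=\frac12\sum_iY_i^2h_t,\qquad
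h_t(u)=t^{-Q/2}h(\delta_{1/\sqrt t}\,u),
\]
where $h=h_1$ is a non-negative Schwartz function with $\int h\,du=1$.
Moreover, $h_t(-u)=h_t(u)$ and $h_s*h_t=h_{s+t}$.

\medskip

The last two identities give $h(0)=\int h_{1/2}^2\,du$.
The automorphism $\delta_{-1}$ preserves $du$ and $\sum_iY_i^2$, and
therefore preserves the heat kernel. Thus
\begin{equation}\label{eq.h}
h(0)>0,\qquad h\circ\delta_{-1}=h .
\end{equation}

\section{Free nilpotent Lie group and weights}

Let $m,N\ge1$, and let $\be_0,\ldots,\be_m$ be the canonical basis of
$\R^{m+1}$.
Let $\cT=\bigoplus_{k=0}^N(\R^{m+1})^{\otimes k}$ be the tensor algebra
truncated at degree $N$.
The $\be_i$ generate a Lie subalgebra
$\fg=\fg_1\oplus\cdots\oplus\fg_N$ of $\cT$, the free nilpotent Lie algebra
of step $N$. It is a stratified group for the product
$u\times u'=\log(\exp u\otimes\exp u')$, where $\exp$ and $\log$ are
computed in $\cT$ (see \cite[Chapter 7]{fv}).
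We use the notation of Item {\bf (b)} for this group, with
$Y_i\phi(u)=\frac{d}{ds}\big|_{s=0}\phi(u\times s\be_i)$.
The $Y_i$ have polynomial coefficients, and $Y_i^*=-Y_i$ with respect to
$du$. From the definition,
\begin{equation}\label{eq.Y}
Y_i\exp u=\exp u\otimes\be_i,\qquad
Y_i(\phi\circ\delta_\ve)=\ve\,(Y_i\phi)\circ\delta_\ve .
\end{equation}

A polynomial $\rho$ on $\fg$ has \emph{weight} $k$ if
$\rho\circ\delta_\ve=\ve^k\rho$ for all $\ve$.
Let $O\subset M$ be open and let $B\subset\fg$ be a convex open
neighborhood of $0$. We write $(x,u)$ for a point of $O\times B$.
Operators on $\fg$ act in $u$, with $x$ as a parameter.
Let $\cI_k$ be the ideal of $C^\infty(O\times B)$ generated by the
polynomials of weight $k,k+1,\ldots$.
By Taylor's formula, $z\in\cI_k$ if and only if, for every $x$, the Taylor
series of $z(x,\cdot)$ at $0$ has no term of weight less than $k$.
By \eqref{eq.Y}, $Y_i\cI_{k+1}\subset\cI_k$.

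For a Schwartz function $\phi$ on $\fg$ and $0<\ve\le1$, put
$\phi^\ve=\ve^{-Q}\phi\circ\delta_{1/\ve}$. In particular, $h_{\ve^2}=h^\ve$.
For $k\in{\mathbb Z}$, let $\cE_k$ be the space of finite sums of functions
\[
\ve^{l}\,z(x,u)\,\phi^\ve(u)
\qquad
\mbox{($l\ge k$, $z\in C^\infty(O\times B)$, $\phi$ a Schwartz function).}
\]

\begin{lemma}\label{lm.count}
We have $\cI_l\,\cE_k\subset\cE_{k+l}$ and $Y_i\cE_k\subset\cE_{k-1}$.
If $\p_v$ is the derivative in a direction $v\in\fg_l$, then
$\p_v\cE_k\subset\cE_{k-l}$.
\end{lemma}

\begin{proof}
If $\rho$ has weight $l$, then $\rho\phi^\ve=\ve^l(\rho\phi)^\ve$.
Also $Y_i\phi^\ve=\ve^{-1}(Y_i\phi)^\ve$ and
$\p_v\phi^\ve=\ve^{-l}(\p_v\phi)^\ve$.
The functions $\rho\phi$, $Y_i\phi$ and $\p_v\phi$ are again Schwartz, so
the Leibniz rule completes the proof.
\end{proof}

\section{Vector fields on $M$ and their lift}

We begin by writing the sub-Laplacian as a sum of squares.
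Cover $M$ by finitely many open sets on which $\cD$ has an orthonormal
frame. Multiply these frames by subordinate cutoff functions whose squares
add up to $1$, and call the resulting global vector fields $X_1,\ldots,X_m$.
Every section $S$ of $\cD$ equals $\sum_ig(S,X_i)X_i$.
Hence the brackets of at most $k$ of the $X_i$ span $\cD_k(x)$, and
\[
\Delta=\sum_{i=1}^m(X_i^2+2a_iX_i)=\sum_{i=1}^m(X_i+a_i)^2-U,
\]
where $a_i=\frac12\dv X_i$ and $U=\sum_{i=1}^m\bigl((X_ia_i)+a_i^2\bigr)$.
Fix $\kappa\ge0$ with $2\kappa>\max U$, and put $X_0=0$ and
$a_0=\sqrt{2\kappa-U}$. Then
\begin{equation}\label{eq.L}
L:=\frac12\Delta+\kappa=\frac12\sum_{i=0}^mP_i^2,
\qquad\mbox{where } P_i=X_i+a_i .
\end{equation}

Let $N\ge N_0$. Define a linear map $P$ from $\cT$ to the differential
operators on $M$ by $P(1)=1$ and
$P(\be_{i_1}\otimes\cdots\otimes\be_{i_k})=P_{i_1}\cdots P_{i_k}$ for $k\le N$.
It is multiplicative as long as the total degree is at most $N$.
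In particular, it sends a bracket of at most $N$ of the $\be_i$ to the same
bracket of the $P_i$. For $u\in\fg$ we therefore have
$P(u)=X(u)+a(u)$, with a vector field $X(u)$ and a function $a(u)$, and
\begin{equation}\label{eq.flag}
\{X(u)(x)\mid u\in\fg_1\oplus\cdots\oplus\fg_k\}=\cD_k(x)
\qquad(k\le N).
\end{equation}

Let $\Phi(x,u)$ be the image of $x$ under the time one flow of $X(u)$.
For $f\in C^\infty(M)$, set
\[
Tf(x,u)=\theta(x,u)\,f(\Phi(x,u)),\qquad
\theta(x,u)=\exp\Bigl(\int_0^1a(u)\bigl(\Phi(x,su)\bigr)\,ds\Bigr).
\]
This is what we mean by $(e^{P(u)}f)(x)$. Indeed,
\begin{equation}\label{eq.ode}
Tf(x,0)=f(x),\qquad \frac{d}{ds}Tf(x,su)=T\bigl(P(u)f\bigr)(x,su).
\end{equation}

\begin{lemma}\label{lm.taylor}
For all $f\in C^\infty(M)$ and $0\le i\le m$, we have $TP_if-Y_iTf\in\cI_N$.
\end{lemma}

\begin{proof}
By \eqref{eq.ode}, the Taylor series of $Tf(x,\cdot)$ at $0$ is
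$\sum_l\frac1{l!}(P(u)^lf)(x)$.
Write $u=u_1+\cdots+u_N$ with $u_k\in\fg_k$.
The term $P(u_{k_1})\cdots P(u_{k_l})$ has weight $k_1+\cdots+k_l$ in $u$,
and it equals $P(u_{k_1}\otimes\cdots\otimes u_{k_l})$ when this weight is
at most $N$. Hence
\begin{equation}\label{eq.taylor}
Tf\equiv P(\exp u)f\mod\cI_{N+1}.
\end{equation}
Applying $Y_i$ and using \eqref{eq.Y}, we obtain, modulo $\cI_N$,
\[
Y_iTf\equiv P(\exp u\otimes\be_i)f\equiv P(\exp u)P_if\equiv TP_if .
\]
In the second step the two sides differ only by the contribution of the
degree $N$ component of $\exp u$, which has weight $N$.
The third step is \eqref{eq.taylor} for $P_if$.
\end{proof}

We now work near a point $x_0\in M$.
By \eqref{eq.flag}, there are subspaces $V_k\subset\fg_k$, $k\le N_0$, such
that at $x=x_0$
\begin{equation}\label{eq.iso}
V_1\oplus\cdots\oplus V_k\ni v\mapsto X(v)(x)\in\cD_k(x)
\quad\mbox{is an isomorphism for each $k\le N_0$.}
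\end{equation}
Injectivity is an open condition and $\dim\cD_k(x)$ is constant, so
\eqref{eq.iso} holds for all $x$ in a neighborhood $O$ of $x_0$.
Put $V=\bigoplus_kV_k$ and choose a graded complement $W=\bigoplus_kW_k$ in
$\fg$. We write $u=v+w$ and $du=dv\,dw$, and use linear coordinates
$v^1,\ldots,v^d$ on $V$ adapted to the grading.
For $\ve>0$, the determinant of $\delta_\ve$ is $\ve^\nu$ on $V$ and
$\ve^{Q-\nu}$ on $W$.

For $x\in O$, define a linear map $A(x)\colon W\to V$ by
\begin{equation}\label{eq.A}
X\bigl(A(x)w+w\bigr)(x)=0 .
\end{equation}
It depends smoothly on $x$. By \eqref{eq.flag} and \eqref{eq.iso},
\begin{equation}\label{eq.tri}
A(x)W_k\subset\bigoplus_{l\le k}V_l .
\end{equation}

The derivative $\p_v\Phi(x_0,0)$ is the isomorphism $v\mapsto X(v)(x_0)$.
Apply the inverse function theorem to $(x,v,w)\mapsto(x,\Phi(x,v+w),w)$.
After shrinking $O$, we find open balls $B_V\subset V$ and $B_W\subset W$
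centered at $0$ such that this map is a diffeomorphism of
$O\times B_V\times B_W$ onto an open set.
Put $B=B_V+B_W$.
We may assume that $\Phi(O\times B)$ lies in a chart whose coordinates
$y^1,\ldots,y^d$ extend smoothly to $M$.
Shrinking $O$ and $B_W$ once more, we may also assume that
$A(x)B_W\subset B_V$ for all $x\in O$.

\begin{lemma}\label{lm.lift}
There are operators $Z_i=z_{i0}+\sum_{j=1}^dz_{ij}\,\p/\p v^j$, with all
$z_{ij}\in\cI_N$, such that $TP_if=(Y_i+Z_i)Tf$ on $O\times B$ for every
$f\in C^\infty(M)$. Consequently,
\begin{equation}\label{eq.lift}
TLf=\frac12\sum_{i=0}^m(Y_i+Z_i)^2\,Tf .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule,
\[
TP_if-Y_iTf=\beta_0\,f\circ\Phi
+\sum_{j=1}^d\beta_j\,\frac{\p f}{\p y^j}\circ\Phi ,
\]
where the $\beta_j\in C^\infty(O\times B)$ do not depend on $f$.
Lemma \ref{lm.taylor} for $f=1$ gives $\beta_0\in\cI_N$, and then for
$f=y^j$ it gives $\beta_j\in\cI_N$.
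Now $f\circ\Phi=Tf/\theta$, and $\p_v\Phi$ is invertible.
Hence each $(\p f/\p y^j)\circ\Phi$ is a linear combination of the functions
$\p(Tf/\theta)/\p v^k$, with smooth coefficients independent of $f$.
This proves the first assertion. Applying it twice gives \eqref{eq.lift}.
\end{proof}

The next lemma brings functions on $\fg$ back to $M$.

\begin{lemma}\label{lm.push}
There is a positive function $J\in C^\infty(O\times B)$ with the following
property. For $x\in O$ and $\phi\in C_c^\infty(B)$, there is a continuous
function $k_\phi(x,\cdot)$ on $M$, linear in $\phi$, such that
\begin{align}
\int_B\phi(u)\,Tf(x,u)\,du&=\int_Mk_\phi(x,y)f(y)\,\mu(dy)
\qquad(f\in C^\infty(M)),\label{eq.k0}\\
\sup_{y\in M}|k_\phi(x,y)|&\le\int_{B_W}\sup_{v\in B_V}|(J\phi)(x,v+w)|\,dw,
\label{eq.k1}\\
k_\phi(x,x)&=\int_{B_W}(J\phi)\bigl(x,A(x)w+w\bigr)\,dw .\label{eq.k2}
\end{align}
\end{lemma}

\begin{proof}
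For fixed $x$ and $w$, substitute $y=\Phi(x,v+w)$ in the integral over $v$,
and define $J$ by $\theta\,dv=J\,\mu(dy)$.
We obtain \eqref{eq.k0} with $k_\phi(x,y)=\int_{B_W}G(y,w)\,dw$.
Here $G(y,w)=(J\phi)(x,v+w)$ if $y=\Phi(x,v+w)$ for some (necessarily
unique) $v\in B_V$, and $G(y,w)=0$ otherwise.
Since $\phi$ has compact support in $B$, the function $G$ is smooth and
compactly supported on $M\times B_W$. This gives continuity and \eqref{eq.k1}.

By \eqref{eq.A}, the vector field $X(A(x)w+w)$ vanishes at $x$, so its flow
fixes $x$. Thus $y=x$ corresponds to $v=A(x)w$, which gives \eqref{eq.k2}.
\end{proof}

\section{Heat kernel on sub-Riemannian manifolds}

In this section we prove the following local form of Theorem \ref{tm.main}.
It contains the uniform expansion of \cite[Theorem 6.1 (ii)]{it}.

\begin{theorem}\label{tm.diag}
There are functions $c_0,c_1,\ldots\in C^\infty(M)$, with $c_0>0$
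everywhere, such that for each $j\ge0$
\[
\sup_{x\in M}\ \sup_{0<t\le1}\ t^{-j-1}
\Bigl|t^{\nu/2}p_t(x,x)-\sum_{l=0}^jc_l(x)t^l\Bigr|<\infty .
\]
\end{theorem}

We keep the notation of Section 4 and fix a compact neighborhood
$K\subset O$ of $x_0$.
Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and set
\[
q_t(x,y)=k_{\chi h_t}(x,y)\qquad(x\in O,\ y\in M,\ t>0).
\]
This is the kernel of \eqref{eq.param}.
Constants $C$ may depend on $N$, $K$ and the choices above, but not on the
time or on $x\in K$ and $y\in M$.

\begin{proposition}\label{pr.error}
If $N\ge N_0+\nu+1$, then
\[
|q_t(x,y)-e^{\kappa t}p_t(x,y)|\le C\,t^{(N-N_0-\nu+1)/2}
\qquad(x\in K,\ y\in M,\ 0<t\le1).
\]
\end{proposition}

\begin{proof}
Let $Z_i^*$ be the formal adjoint of $Z_i$ with respect to $du$, and put
\[
r_s=\Bigl(\p_s-\frac12\sum_{i=0}^m(Y_i-Z_i^*)^2\Bigr)(\chi h_s),
\qquad s=\ve^2\in(0,1].
\]
We first show that $r_s\in\cE_{N-N_0-1}$.
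By Lemma \ref{lm.count}, multiplication by $z_{ij}$ raises the index of
$\cE_k$ by $N$, and $\p/\p v^j$ lowers it by at most $N_0$.
Hence $Z_i^*\cE_k\subset\cE_{k+N-N_0}$.
Since $\chi h_s\in\cE_0$, the terms of $r_s$ involving $Y_iZ_i^*$,
$Z_i^*Y_i$ or $(Z_i^*)^2$ lie in $\cE_{N-N_0-1}$.
By the heat equation for $h_s$, the remaining terms add up to
\[
-\sum_{i=0}^m\Bigl((Y_i\chi)(Y_ih_s)+\frac12(Y_i^2\chi)h_s\Bigr).
\]
This lies in $\cE_{N-1}$, because $Y_i\chi$ and $Y_i^2\chi$ vanish near $0$
and so belong to $\cI_N$.

The function $r_s(x,\cdot)$ is supported in the support of $\chi$, and
smooth functions on $O\times B$ are bounded on $K\times\operatorname{supp}\chi$.
Therefore, for $x\in K$, $|Jr_s|$ is bounded by $C\ve^{N-N_0-1}$ times a
finite sum of functions $|\phi^\ve|$ with $\phi$ Schwartz.
A dilation in $w$ gives
\[
\int_W\sup_{v\in V}|\phi^\ve(v+w)|\,dw
=\ve^{-\nu}\int_W\sup_{v\in V}|\phi(v+w)|\,dw ,
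\]
and the last integral is finite. By \eqref{eq.k0} and \eqref{eq.k1},
\begin{equation}\label{eq.rem}
\Bigl|\int_Br_s\,Tf\,du\Bigr|\le C\,s^{(N-N_0-\nu-1)/2}\,\|f\|_{L^1(\mu)}
\qquad(x\in K,\ f\in C^\infty(M)).
\end{equation}

Now fix $x$, $y$ and $t$, and put $f_s=e^{\kappa s}p_s(\cdot,y)$.
By Item {\bf (a)}, $\p_sf_s=Lf_s$ and $\|f_s\|_{L^1(\mu)}\le e^{\kappa}$ for
$0<s\le1$. For $0<s<t$, consider
\[
I(s)=\int_B\chi h_s\,Tf_{t-s}(x,\cdot)\,du
=\int_Mq_s(x,\cdot)\,f_{t-s}\,d\mu .
\]
As $s\searrow0$, the first expression tends to $Tf_t(x,0)=e^{\kappa t}p_t(x,y)$,
since $h_s$ is an approximate identity.
As $s\nearrow t$, the second tends to $q_t(x,y)$.
Indeed, $q_s(x,\cdot)\to q_t(x,\cdot)$ uniformly by \eqref{eq.k1}, and
$f_{t-s}\mu$ tends weakly to the Dirac mass at $y$.
By \eqref{eq.lift} and integration by parts in $u$,
\[
I'(s)=\int_B\bigl(\p_s(\chi h_s)\,Tf_{t-s}-\chi h_s\,TLf_{t-s}\bigr)\,du
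=\int_Br_s\,Tf_{t-s}\,du .
\]
Apply \eqref{eq.rem} and integrate over $0<s<t$.
\end{proof}

It remains to compute $q_t$ on the diagonal.

\begin{proposition}\label{pr.diag}
There is a smooth function $F$ on $\R\times O$ such that
\[
q_{\ve^2}(x,x)=\ve^{-\nu}F(\ve,x)\quad(\ve>0),\qquad
F(-\ve,x)=F(\ve,x),\qquad F(0,x)>0 .
\]
\end{proposition}

\begin{proof}
Put $b(x,w)=(J\chi)(x,A(x)w+w)$ for $w\in B_W$, and $b(x,w)=0$ otherwise.
This function is smooth on $O\times W$ and vanishes for $w$ outside a
compact subset of $B_W$.
Put $A_\ve(x)=\delta_\ve^{-1}A(x)\delta_\ve$.
Its block from $W_k$ to $V_l$ is $\ve^{k-l}$ times that of $A(x)$.
By \eqref{eq.tri}, $A_\ve(x)$ is therefore a polynomial in $\ve$, and so it
is defined for all $\ve\in\R$.
Replacing $w$ by $\delta_\ve w$ in \eqref{eq.k2} gives
$q_{\ve^2}(x,x)=\ve^{-\nu}F(\ve,x)$, where
\begin{equation}\label{eq.F}
F(\ve,x)=\int_Wb(x,\delta_\ve w)\,h\bigl(A_\ve(x)w+w\bigr)\,dw .
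\end{equation}

In a Euclidean norm for which $V\perp W$, we have $|A_\ve(x)w+w|\ge|w|$.
Since $h$ is Schwartz, every derivative of the integrand in $(\ve,x)$
decreases rapidly in $w$, locally uniformly in $(\ve,x)\in\R\times O$.
Hence $F$ is smooth.
We have $A_{-\ve}\delta_{-1}=\delta_{-1}A_\ve$, so the substitution
$w\mapsto\delta_{-1}w$ and \eqref{eq.h} show that $F$ is even in $\ve$.
Finally,
\begin{equation}\label{eq.c0}
F(0,x)=J(x,0)\int_Wh\bigl(A_0(x)w+w\bigr)\,dw ,
\end{equation}
which is positive because $h\ge0$ and $h(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm.diag}]
Given $j$ and $x_0$, take $N=N_0+\nu+2j+1$.
By Propositions \ref{pr.error} and \ref{pr.diag},
\[
\ve^\nu p_{\ve^2}(x,x)=e^{-\kappa\ve^2}F(\ve,x)+O(\ve^{2j+2})
\]
uniformly in $x\in K$ and $0<\ve\le1$.
The first term on the right is smooth in $(\ve,x)$ and even in $\ve$.
By Taylor's formula it equals
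$\sum_{l=0}^jc_l(x)\ve^{2l}+O(\ve^{2j+2})$ uniformly on $K$, with $c_l$
smooth and $c_0=F(0,\cdot)>0$.
The coefficients of an asymptotic expansion are unique.
Hence the $c_l(x)$ do not depend on $j$, $x_0$ or any other choice, and they
define smooth functions on $M$.
Finitely many of the neighborhoods $K$ cover $M$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm.main} and Corollary \ref{cor.z}]
By \eqref{eq.trace} and Theorem \ref{tm.diag}, Theorem \ref{tm.main} holds
with $c_l=\int_Mc_l(x)\mu(dx)$.
For the corollary, let $n_0=\dim\ker\Delta$. For $\Re s>\nu/2$,
\[
2^s\,\Gamma(s)\,\zeta_\Delta(s)
=\int_0^\infty t^{s-1}\bigl({\rm Trace}(e^{t\Delta/2})-n_0\bigr)\,dt .
\]
The integral over $[1,\infty)$ is entire.
By Theorem \ref{tm.main}, the integral over $(0,1]$ equals
$\sum_{l\le j}c_l/(s+l-\nu/2)-n_0/s$ plus a function holomorphic for
$\Re s>\nu/2-j-1$. Here $j$ is arbitrary.
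\end{proof}

\begin{remark}\label{re.simple}
Three features keep the proof short.
(i) The model $(\fg,h)$ is the same at every point. The point $x$ enters
only through smooth coefficients, so no estimate for a varying family of
hypoelliptic operators is needed.
(ii) The true heat kernel enters the error bound only through its
$L^1$-norm. This is why we need neither Malliavin covariances nor
off-diagonal bounds.
(iii) The identity \eqref{eq.L} absorbs the drift, so the model heat kernel
is never perturbed.
\end{remark}

\begin{remark}
Equiregularity was used only to extend \eqref{eq.iso} from $x_0$ to nearby
points, and hence to obtain \eqref{eq.tri} there.
If $\cD$ is merely bracket-generating, the same proof gives the expansion of
$p_t(x_0,x_0)$ at each fixed point, with $N_0$ and $\nu$ evaluated at $x_0$.
This is the analogue on $M$ of the pointwise results in \cite{bena,tak}.
\end{remark}

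\section{Leading constant: Examples}

Formula \eqref{eq.c0} recovers the known description of $c_0(x)$
(see \cite{dh,cht1}).
Let $\fn_x=\bigoplus_k\cD_k(x)/\cD_{k-1}(x)$ be the nilpotent approximation
at $x$. The volume $\mu$ induces a Haar measure on it through
$\Lambda^dT_xM\cong\Lambda^d\fn_x$.
Sending $u\in\fg_k$ to the class of $X(u)(x)$ in $\cD_k(x)/\cD_{k-1}(x)$
defines a surjective homomorphism $\fg\to\fn_x$.
Its kernel is $\{A_0(x)w+w\mid w\in W\}$, and its restriction to $V$ carries
$J(x,0)^{-1}dv$ to the Haar measure.
Thus \eqref{eq.c0} is the density at $0$ of the image of $h\,du$.
The homomorphism carries $\sum_iY_i^2$ to the sub-Laplacian of
$(\fn_x,g_x)$, so this image is the heat kernel measure of $\fn_x$ at time
$1$. Hence $c_0(x)$ is the value of that heat kernel at the origin.

\begin{example}
(Riemannian manifolds)
If $\cD=TM$ and $\mu$ is the Riemannian volume, then $\fn_x$ is Euclidean
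space with Lebesgue measure. Hence $c_0(x)=(2\pi)^{-d/2}$.
\end{example}

\begin{example}
(Three-dimensional contact manifolds)
Let $S_1,S_2$ be a local orthonormal frame of $\cD$, and let $\mu$ give the
frame $S_1,S_2,[S_1,S_2]$ volume $1$.
Then $\fn_x$ is the Heisenberg group and $\nu=4$.
Gaveau's formula \cite{ga} gives
\[
c_0(x)=\frac1{(2\pi)^2}\int_\R\frac{\lambda/2}{\sinh(\lambda/2)}\,d\lambda
=\frac14 ,
\]
in agreement with \cite[Section 7]{it}.
\end{example}

\end{document}
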